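\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Fr}{Fr}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\theoremstyle{plain}
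\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Projective contact varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the classification of complex projective contact manifolds fails in every positive characteristic: there are contact varieties with ample canonical bundle in every odd dimension. We also prove that it holds for contact varieties of dimension at most $p$ which lift modulo $p^2$ and whose canonical bundle is not nef.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field. A smooth variety $X$ over $k$ of dimension $2n+1\geq 3$ is called a \emph{contact variety} if it is equipped with a surjection $\theta\colon T_X\to L$ onto a line bundle, with kernel $\cD$, such that the \emph{Levi form}
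\[
\omega\colon \wedge^2\cD\longrightarrow L,\qquad \omega(v,w)=\theta([v,w]),
\]
is non-degenerate at each point. The Pfaffian of $\omega$ gives $-K_X=(n+1)L$. Two series of projective examples are classical:
\begin{itemize}
\item The bundle $\bP T_Y$ over a smooth projective variety $Y$, with $L=\cO(1)$ and the tautological form $\theta$.

\item The \emph{adjoint variety} $G/P$ of a simple algebraic group $G$. Here $P$ is the reduced parabolic subgroup attached to the highest root, and $\cD$ is spanned at the base point by the root spaces other than the highest one. (In characteristics $2$ and $3$ one has to omit the types for which $\omega$ degenerates.)
\end{itemize}

Over $\bC$ there are no others. Demailly showed that $K_X$ is never pseudoeffective \cite{Dem02}. Kebekus, Peternell, Sommese and Wi\'sniewski showed that if $K_X$ is not nef, then $X$ is of the form $\bP T_Y$ or is Fano of Picard number one \cite{KPSW00}. The Fano case, which contains the LeBrun--Salamon conjecture, was recently settled in \cite{OAI26} (see also \cite{HLW26a,HLW26b,Fu26}). Compact K\"ahler manifolds are treated in \cite{Liu26}, and logarithmic pairs in characteristic zero are studied in \cite{Lan24}. As far as we know, the question whether the classification is valid in characteristic $p>0$ has remained open. We answer it negatively in all dimensions and for all $p$:

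\begin{thm}
\label{thm.Examples}
Let $k$ be an algebraically closed field of characteristic $p>0$. For every $n\geq 1$ there exists a projective contact variety over $k$ of dimension $2n+1$ whose canonical bundle is ample.
\end{thm}

These varieties do not lift to the ring $W_2(k)$ of Witt vectors of length two. For varieties which do lift, the theorems of \cite{KPSW00} and \cite{OAI26} remain true:

\begin{thm}
\label{thm.Classification}
Let $X$ be a projective contact variety over an algebraically closed field $k$ of characteristic $p\geq \dim X$. Assume that the variety $X$ lifts to $W_2(k)$ and that $K_X$ is not nef. Then, as a contact variety, $X$ is isomorphic to an adjoint variety or to $\bP T_Y$ for a smooth projective variety $Y$.
\end{thm}

The contact structure is not assumed to lift. Recall that $X$ is \emph{globally $F$-split} if $\cO_X\to\Fr_*\cO_X$ splits. For such varieties no assumption on $K_X$ is needed.

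\begin{cor}
\label{cor.Fsplit}
A globally $F$-split projective contact variety $X$ in characteristic $p\geq\dim X$ is an adjoint variety or is of the form $\bP T_Y$.
\end{cor}

We do not know whether the lifting and the bound on $p$ are necessary in Theorem \ref{thm.Classification}, nor whether a contact variety which lifts to $W_2(k)$ can have nef canonical bundle.

The varieties in Theorem \ref{thm.Examples} lie over the locus of a compact unitary Shimura variety where the Hasse--Witt matrix has rank at most one. The contact form comes from the Gauss--Manin connection. Similar ingredients were used in \cite{GdS18} to construct integrable distributions.

Three tools of \cite{KPSW00} are missing in the setting of Theorem \ref{thm.Classification}. The first is the contraction theorem. As in \cite{Liu26}, we replace the contraction by a rationally connected quotient, find a generic $\bP^n$-bundle structure, and extend it to $X$ using a bound on the lines through a point. The second is generic smoothness, on which that bound rests over $\bC$. We prove the bound in every characteristic by applying the Levi form to chains of two lines (Proposition \ref{prop.Bound}). The third is Wahl's theorem, which can fail in characteristic $p$. We reach it, as well as the theorem of \cite{OAI26}, by lifting a suitable open subset of $X$ formally to characteristic zero together with its contact structure. In the Fano case we then show that homogeneity survives specialization.

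In what follows, $\bP E$ is the space of rank one quotients of $E$, and $\Fr$ is the absolute Frobenius. We write $W=W(k)$ and $W_i=W/p^i$. Pull-backs of bundles are often omitted from the notation.

\section{Unitary Shimura varieties}
\label{s.Shimura}

For Theorem \ref{thm.Examples} we may assume that $k=\overline{\bF}_p$. Put $m=n+1$. Fix a biquadratic CM field $K$ in which $p$ splits into four primes $\fp,\bar\fp,\fq,\bar\fq$. A vector bundle in characteristic $p$ with an action of $\cO_K$ is the direct sum of four summands, indexed by these primes.

Let $A\to S$ be an abelian scheme with an action of $\cO_K$ over a smooth $k$-variety. Let $\cM$ be the $\fp$-summand of $H_1^{\mathrm{dR}}(A/S)=H^1_{\mathrm{dR}}(A^\vee/S)$, with its Gauss--Manin connection $\nabla$, and let $\cE=(\Lie A)_\fp$. The Hodge filtration and the conjugate filtration give exact sequences
\begin{equation}
\label{eq.Filtrations}
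0\to\cF\to\cM\to\cE\to0,\qquad 0\to\Fr^*\cE\to\cM\to\Fr^*\cF\to0.
\end{equation}
The second one is horizontal for the canonical connections on its outer terms \cite[\S\,2.3]{Kat72}. The composite $\Fr^*\cE\to\cM\to\cE$ is given by the $p$-th power map of $\Lie A$ \cite[\S\,15]{Mum70}. The following statement collects the standard facts that we need.

\begin{prop}
\label{prop.Shimura}
There exist a smooth projective variety $S$ and an abelian scheme $A\to S$ with an action of $\cO_K$ such that
\begin{enumerate}
\item the summands of $\Lie A$ at $\fp,\bar\fp,\fq,\bar\fq$ have ranks $m,m,2m,0$, and $\cF$ has rank $m$;
\item the Kodaira--Spencer map $T_S\to\Hom(\cF,\cE)$ is an isomorphism;
\item the class $\lambda=-c_1(\cE)$ is ample, $c_1(\cF)\equiv\lambda$ and $c_1(\Lie A)\equiv-2\lambda$;
\item the map $\Fr^*\cE\to\cE$ vanishes at some point of $S$.
\end{enumerate}
\end{prop}

\begin{proof}
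Choose a real quadratic field in which $p$ is inert, and let $K'$ be its compositum with $K$. Over each of the four primes lie two homomorphisms $\cO_{K'}\to k$, exchanged by Frobenius. After fixing a place of $\overline{\bQ}$ above $p$, we identify these eight homomorphisms with the complex embeddings of $K'$. Choose a CM type $\Phi$ with one element over $\fp$, one over $\bar\fp$ and two over $\fq$. The abelian fourfold $\bC^\Phi/\cO_{K'}$ is polarized by $\operatorname{Tr}(\xi x\bar y)$, where $\xi\in\cO_{K'}$ is totally imaginary with suitable signs. We can take $\xi$ prime to $p$, and then the polarization has degree prime to $p$. A CM abelian variety has potentially good reduction; let $A_0$ be the reduction over $k$. Then $\Lie A_0$ is the sum of the characters in $\Phi$. The $p$-th power map sends the eigenspace of a character $\sigma$ to that of $\sigma^p$, so it vanishes on $(\Lie A_0)_\fp$.

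Consider abelian schemes with an $\cO_K$-action whose Lie algebra has the ranks in (1), with a polarization of the same degree as that of $A_0^m$ inducing complex conjugation on $\cO_K$, and with a level $N$ structure, where $N\geq3$ is prime to $p$. They have a quasi-projective moduli scheme, which is quasi-finite over the moduli scheme of polarized abelian varieties \cite[\S\,5]{Kot92}. Let $S$ be a connected component containing $A_0^m$. Then (1) and (4) hold.

The polarization identifies the $\bar\fp$-summand of $H_1^{\mathrm{dR}}$ with $\cM^*$, and its Hodge filtration with $\cF^\perp$. The Hodge filtrations at $\fq$ and $\bar\fq$ are trivial. By Grothendieck--Messing theory, liftings of a point of $S$ across a square-zero extension therefore correspond to arbitrary liftings of the subbundle $\cF\subset\cM$. So $S$ is smooth and (2) holds.

We check that $S$ is proper. After a finite extension, a $k((t))$-point of $S$ has semi-abelian reduction. The character group of the toric part is a projective $\cO_K$-module. If it were non-zero, the Lie algebra of the N\'eron model would have a non-zero $\bar\fq$-summand, contrary to (1). Hence the reduction is good, and the additional structures extend.

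Finally, \eqref{eq.Filtrations} gives $c_1(\cM)=p\,c_1(\cM)$. So $c_1(\cM)\equiv0$ and $c_1(\cF)\equiv\lambda$. The same argument applies to $(\Lie A)_\fq$, which is the whole $\fq$-summand of $H_1^{\mathrm{dR}}$. As $(\Lie A)_{\bar\fp}\cong\cF^*$, we get $c_1(\Lie A)\equiv-2\lambda$. The Hodge bundle is ample on the moduli scheme of polarized abelian varieties \cite[IX]{MB85}, so $\lambda$ is ample.
\end{proof}

\section{Proof of Theorem \ref{thm.Examples}}

Let $S$ be as in Proposition \ref{prop.Shimura}. On $\bP\cE$ we have the tautological sequence
\[
0\longrightarrow\cN\longrightarrow\cE\longrightarrow\cQ\longrightarrow0,
\]
where $\cN$ has rank $n$. Let $\cH\subset\cM$ be the preimage of $\cN$, and put
\[
\cA=\Fr^*\cN\subset\Fr^*\cE\subset\cM.
\]
The subbundle $\cA$ is preserved by $\nabla$. The zero scheme of the map $\cA\to\cE$ is non-empty by Proposition \ref{prop.Shimura}(4). Let $X$ be one of its connected components. On $X$ we have a flag $\cA\subset\cF\subset\cH\subset\cM$, and $\cF/\cA$ is a line bundle.

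\begin{lem}
\label{lem.Contact}
$X$ is a contact variety of dimension $2n+1$ with $L=\Hom(\cF/\cA,\cQ)$.
\end{lem}

\begin{proof}
For a tangent vector $v$ of $\bP\cE$, the operator $\nabla_v$ induces linear maps
\[
\alpha_v\colon\cF\to\cM/\cF=\cE,\qquad \beta_v\colon\cH\to\cM/\cH=\cQ,
\]
which have the same image in $\Hom(\cF,\cQ)$. The map $\alpha$ is the pull-back of the Kodaira--Spencer isomorphism. On vertical vectors $\beta$ is the usual isomorphism $T_{\bP\cE/S}\cong\Hom(\cN,\cQ)$. Hence $v\mapsto(\alpha_v,\beta_v)$ identifies $T_{\bP\cE}$ with the bundle of all pairs with the same image in $\Hom(\cF,\cQ)$.

Since $\cA$ is preserved by $\nabla$, the derivative of the section $\cA\to\cE$ at a point of $X$ is $v\mapsto-\alpha_v|_\cA$. This is onto $\Hom(\cA,\cE)$. Thus $X$ is smooth of dimension $m^2+n-nm=2n+1$, and $T_X$ consists of the pairs with $\alpha_v|_\cA=0$. The common image of $\alpha_v$ and $\beta_v$ defines a surjection $\theta\colon T_X\to L$ with kernel
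\[
\cD=\Hom(\cF/\cA,\cN)\oplus\Hom(\cN,\cQ).
\]
The bundle $\cM/\cA$ inherits an integrable connection. Let $s$ and $t$ be local generators of $\cF/\cA\subset\cM/\cA$ and of $\cQ^*\subset(\cM/\cA)^*$. In the resulting trivialization of $L$ we have $\theta=\langle t,\nabla s\rangle$. For $v,w\in\cD$, integrability gives
\[
d\theta(v,w)=\langle\nabla_vt,\nabla_ws\rangle-\langle\nabla_wt,\nabla_vs\rangle=\langle t,(\beta_w\alpha_v-\beta_v\alpha_w)s\rangle.
\]
This is the alternating form attached to the perfect pairing between the two summands of $\cD$. So it is non-degenerate in every characteristic.
\end{proof}

\begin{lem}
\label{lem.Nef}
The class $\mu=p\lambda+(p-1)c_1(\cQ)$ is nef on $X$.
\end{lem}

\begin{proof}
Let $B\to X$ be a morphism from a smooth projective curve. We use two facts about an abelian scheme $A'\to B$. First, $\deg\Lie A'\leq0$ \cite[IX]{MB85}. Second, a subbundle $\mathfrak n\subset\Lie A'$ stable under the $p$-th power map is the Lie algebra of a finite flat subgroup of height one, and the quotient $A''$ by this subgroup satisfies
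\begin{equation}
\label{eq.Lie}
0\longrightarrow(\Lie A')/\mathfrak n\longrightarrow\Lie A''\longrightarrow\Fr^*\mathfrak n\longrightarrow0.
\end{equation}
This is the tangent sequence of a quotient by a foliation \cite{Eke87}, restricted to the zero section. It is $\cO_K$-equivariant if $\cO_K$ acts on $A'$ and preserves $\mathfrak n$.

By the definition of $X$, the $p$-th power map vanishes on $\cN|_B\subset\Lie A_B$. Let $A_1$ be the corresponding quotient of $A_B$. Since $c_1(\cN)=-\lambda-c_1(\cQ)$, the sequence \eqref{eq.Lie} gives
\[
\deg(\Lie A_1)_\fp=\deg\cE|_B+(p-1)\deg\cN|_B=-\mu\cdot B.
\]
The other three summands are unchanged, so their total degree is $-\lambda\cdot B$. Now let $A_{r+1}$ be the quotient of $A_r$ corresponding to $\mathfrak n=(\Lie A_r)_\fp$. Each such step multiplies the degree of the $\fp$-summand by $p$ and leaves the others unchanged. Hence
\[
(\lambda+p^r\mu)\cdot B=-\deg\Lie A_{r+1}\geq0
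\]
for all $r\geq0$, and therefore $\mu\cdot B\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.Examples}]
By Lemma \ref{lem.Contact}, $X$ is a projective contact variety, and
\[
-c_1(L)=c_1(\cF)-p\,c_1(\cN)-c_1(\cQ)\equiv\lambda+\mu.
\]
The class $\lambda$ is ample on $S$, and $\mu$ is relatively ample for $X\to S$. So $\lambda+\varepsilon\mu$ is ample for small $\varepsilon>0$. By Lemma \ref{lem.Nef} the class $\lambda+\mu$ is ample, and hence so is $K_X=-(n+1)L$.
\end{proof}

\begin{rem}
Here $L^{-1}$ is ample and $H^0(X,\Omega^1_X\otimes L)\neq0$. By \cite[Corollaire 2.8]{DI87}, the variety $X$ does not lift to $W_2$.
\end{rem}

\section{Lines on contact varieties}
\label{s.Lines}

In this section the characteristic is arbitrary and no lifting is assumed. Let $X$ be a projective contact variety of dimension $2n+1$ such that $K_X$ is not nef.

\subsection{The extremal family}

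Mori's cone theorem holds for smooth projective varieties in all characteristics \cite[III.1.2]{Kol96}. It gives an extremal ray spanned by a rational curve $C$ with $0<-K_X\cdot C\leq2n+2$. Choose $C$ of minimal degree among the rational curves in this ray, and let $\ell$ be its numerical class. Then $L\cdot\ell\in\{1,2\}$.

By extremality and minimality, rational curves of class $\ell$ cannot degenerate to a reducible or non-reduced cycle. So their normalized parameter space $V$ is projective. It carries a $\bP^1$-bundle $U\to V$ with an evaluation map $\ev\colon U\to X$, which sends each fiber birationally onto its image. Each curve occurs finitely many times in $V$, and every component of $V$ has dimension at least $-K_X\cdot\ell+\dim X-3$ \cite[II.1.2, II.2.14, II.2.15]{Kol96}.

Let $Z\subset X$ be a closed subset whose points are joined by chains of these curves of bounded length. Then every curve in $Z$ is numerically proportional to $\ell$ \cite[IV.3.13.3]{Kol96}. In particular,
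\begin{equation}
\label{eq.Ample}
L|_Z\text{ is ample, and }Z=X\text{ implies }\rho(X)=1.
\end{equation}
If $L\cdot\ell=2$, then the Ionescu--Wi\'sniewski inequality \cite[IV.2.6]{Kol96} shows that the curves through one point cover $X$, so $\rho(X)=1$. For the rest of the section we assume that $L\cdot\ell=1$, and we call the members of $V$ \emph{lines}. They are tangent to $\cD$, because $H^0(\bP^1,\Omega^1_{\bP^1}(1))=0$.

\begin{lem}
\label{lem.Ruled}
Let $B\to V$ be a morphism from a smooth projective curve. Let $\sigma\neq\tau$ be sections of the ruled surface $B\times_VU$, and assume that $\ev$ contracts $\sigma$. Then $\tau^2\geq L\cdot\tau$. If $B\to V$ is not constant, then $\sigma^2<0$ and $L\cdot\tau>0$.
\end{lem}

\begin{proof}
Let $F$ be a fiber. From $L\cdot F=1$ and $L\cdot\sigma=0$ we get $L\equiv\sigma-(\sigma^2)F$, so $L\cdot\tau=\sigma\cdot\tau-\sigma^2$. As $(\tau-\sigma)^2=0$, we have $\tau^2=L\cdot\tau+\sigma\cdot\tau\geq L\cdot\tau$. If $B\to V$ is not constant, then the ruled surface maps onto a surface in $X$. So $\sigma^2<0$ by the Hodge index theorem, and $L\cdot\tau>0$.
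\end{proof}

\subsection{The dimension bound}

Let $V'\subset V$ be any irreducible closed subset, let $U'\subset U$ be its preimage, and put $Z=\ev(U')$. We call $u\in U$ a \emph{cusp} if $d\ev$ vanishes on $T_{U/V}$ at $u$. The next lemma and its proof are a variant of Kebekus' results on singular rational curves \cite{Keb02}.

\begin{lem}
\label{lem.Cusp}
A general fiber of $U'\to Z$ contains no cusp.
\end{lem}

\begin{proof}
Otherwise there is a closed subvariety $T\subset U'$ consisting of cusps with $\ev(T)=Z$. A line has finitely many cusps, so $T\to V$ is finite. Let $q\colon P=T\times_VU\to T$ be the induced $\bP^1$-bundle, and let $\tau_0$ be its tautological section. Then $P=\bP(q_*L)$, and $q_*L\cong q_*(L|_{2\tau_0})$ because $L$ has degree one on the fibers. Since $T$ consists of cusps, the restriction of $\ev$ to the divisor $2\tau_0$ factors through $q$. So $L|_{2\tau_0}$ is pulled back from $T$, and the surjection $q_*L\to L|_{\tau_0}$ splits. This gives a section $\tau_\infty$ disjoint from $\tau_0$.

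As $\dim P>\dim Z$, a point of $P$ outside $\tau_0\cup\tau_\infty$ lies on a complete curve contracted by $\ev$. Let $B$ be its normalization. The map $B\to V$ is not constant, and $B\times_VU$ has a contracted section different from those induced by $\tau_0$ and $\tau_\infty$. By Lemma \ref{lem.Ruled} the latter two have positive self-intersection. This is impossible, since the self-intersections of two disjoint sections add up to zero.
\end{proof}

The following is our substitute for \cite[Proposition 2.9]{KPSW00}.

\begin{prop}
\label{prop.Bound}
A general fiber of $U'\to Z$ has dimension at most $n-1$.
\end{prop}

\begin{proof}
Suppose that the fiber $U'_z$ over a general point $z$ has dimension $r\geq n$. By Lemma \ref{lem.Cusp}, taking tangent directions defines a morphism $U'_z\to\bP\cD_z^*$, which pulls $\cO(-1)$ back to $T_{U/V}$. By Lemma \ref{lem.Ruled} this bundle has negative degree on every curve in $U'_z$, so the morphism is finite. The tangent directions therefore span a subspace of $\cD_z$ of dimension at least $n+1$, which cannot be isotropic. So there are $u_1,u_2\in U'_z$ whose tangent directions are not orthogonal for $\omega$.

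Let $\Gamma$ be the projective scheme of quadruples $(t_1,t_2,s_1,s_2)$ of points of $U'$ such that $\ev(t_1)=\ev(t_2)$ and $s_i$ lies in the same fiber of $U'\to V'$ as $t_i$. Choose $\gamma\in\Gamma$ with $t_i=u_i$ and $s_i\neq u_i$. Since $Z$ is smooth at $z$ and $\dim Z\leq2n+1$, we have
\[
\dim_\gamma\Gamma\geq\dim Z+2r+2>2\dim Z.
\]
Thus $\gamma$ lies on a complete curve in $\Gamma$ along which $\ev(s_1)$ and $\ev(s_2)$ are constant. Let $B$ be its normalization. For $i=1,2$ we obtain a ruled surface over $B$ with a contracted section $\sigma_i$ traced by $s_i$ and a different section $\tau_i$ traced by $t_i$. Both $\tau_i$ induce the same map $h\colon B\to X$. Put $\delta=\deg h^*L$.

We have $\delta>0$. If one of the two maps $B\to V$ is not constant, this follows from Lemma \ref{lem.Ruled}. If both are constant, then so are $s_1$ and $s_2$; hence one of the $t_i$ moves along a fixed line, and again $\delta>0$.

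The normal bundle $N_i$ of $\tau_i$ is the restriction of $T_{U/V}$, so it maps to $h^*\cD$. The Levi form gives a map $N_1\otimes N_2\to h^*L$, which is non-zero at $\gamma$. Together with Lemma \ref{lem.Ruled} this yields
\[
\delta\geq\tau_1^2+\tau_2^2\geq2\delta,
\]
a contradiction.
\end{proof}

\begin{cor}
\label{cor.Cover}
The lines cover $X$.
\end{cor}

\begin{proof}
If $V'$ is a component of $V$, then $\dim U'\geq3n$. So $\dim Z\geq2n+1$.
\end{proof}

\section{Lifting to characteristic zero}
\label{s.Lifting}

From now on $k$ has characteristic $p>0$.

\subsection{Deformation of contact structures}

On a contact variety, consider the map of sheaves of $k$-vector spaces
\begin{equation}
\label{eq.Gray}
T_X\longrightarrow\mathcal Hom(\cD,L),\qquad \xi\longmapsto\theta([\xi,\cdot\,]).
\end{equation}
Its restriction to $\cD$ is an isomorphism. So it is onto, and $\theta$ identifies its kernel $\cC$, the sheaf of \emph{contact vector fields}, with $L$. This is the basis of the deformation theory in \cite{LeB95}, and it works equally well over $W$. Contact structures on a smooth scheme over a ring are defined using the relative tangent bundle.

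\begin{lem}
\label{lem.Lift}
Let $X$ be a contact variety, not necessarily proper, with $H^2(X,L)=0$. Then $(X,\cD)$ admits a compatible system of liftings $(X_i,\cD_i)$ over the rings $W_i$.
\end{lem}

\begin{proof}
Suppose that $(X_i,\cD_i)$ is given. On an affine open subset both the scheme and the subbundle lift to $W_{i+1}$, and the Levi form remains non-degenerate. The lifting of the scheme is unique up to isomorphism. Two liftings of the subbundle differ by a section of $\mathcal Hom(\cD,L)$, and the automorphism $1+p^i\xi$ changes the subbundle by the image of $\xi$ under \eqref{eq.Gray}. Hence any two liftings of the pair on an affine open subset are isomorphic, and their sheaf of automorphisms is $\cC$. The obstruction to gluing lies in $H^2(X,\cC)\cong H^2(X,L)=0$.
\end{proof}

\begin{lem}
\label{lem.Vanishing}
Let $X$ be a contact variety with $\dim X\leq p$ which lifts to $W_2$. Let $X^\circ\subset X$ be an open subset which is projective over an affine variety and on which $L$ is ample. Then $H^j(X^\circ,L^a)=0$ for all $j>0$ and $a\geq0$.
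\end{lem}

\begin{proof}
This is Raynaud's argument \cite[Corollaire 2.8]{DI87}. By \cite[Corollaire 2.3]{DI87}, the complex $\Fr_*\Omega^\bullet_{X^\circ}$ is isomorphic to $\bigoplus_i\Omega^i_{X^\circ}[-i]$ in the derived category. Fix $r>\dim X$ and a line bundle $M$ on $X^\circ$. If $H^j(X^\circ,\Omega^i\otimes M^p)=0$ whenever $i+j=r$, then $\Fr_*\Omega^\bullet\otimes M$ has no hypercohomology in degree $r$, so the same vanishing holds for $M$. If $M$ is ample, the vanishing holds for $M^{p^e}$ with $e\gg0$ by Serre's theorem, and hence for $M$. Now take $i=\dim X$ and $M=L^{a+n+1}$.
\end{proof}

\subsection{The Fano case}

We use \cite[Theorem 1.1]{OAI26}: in characteristic zero, a projective contact variety with $L$ ample is isomorphic to an adjoint variety, compatibly with the contact structures. The idea of deducing homogeneity from the expansion of a section of $L\boxtimes L$ along the diagonal also comes from \cite[\S\,7]{OAI26}. We need it in the following form.

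\begin{lem}
\label{lem.Diagonal}
Let $X$ be a projective contact variety, with $p\neq2$. Assume that there is a symmetric section $\kappa\in H^0(X\times X,L\boxtimes L)$ which vanishes to order two along the diagonal with leading term $c\,\theta^2$, where $c\in k^*$. Then $T_X$ is generated by global contact vector fields.
\end{lem}

\begin{proof}
Fix $x\in X$ and trivialize $L$ near $x$. The contact vector field $\xi$ with $\theta(\xi)=h$ satisfies $d\theta(\xi,w)=-w(h)$ for $w\in\cD$, and these equations determine it. So it suffices to show that every $1$-jet of $L$ at $x$ comes from a global section.

For differential operators $P,Q$ near $x$, let $\langle P,Q\rangle$ be the function obtained by applying $P$ and $Q$ to the two variables of $\kappa$ and restricting to the diagonal. This pairing is symmetric. For vector fields $v,w$ we have
\[
w\langle P,Q\rangle=\langle wP,Q\rangle+\langle P,wQ\rangle,\qquad
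\langle1,v\rangle=0,\qquad \langle v,w\rangle=-2c\,\theta(v)\theta(w).
\]
In particular $\langle1,vw\rangle=2c\,\theta(v)\theta(w)$.

Let $P=v+a$, with $v$ a vector field and $a\in k$, be such that $(Ph)(x)=0$ for all $h\in H^0(X,L)$. We must show that $v(x)=0$ and $a=0$. By the K\"unneth formula, $\langle P,Q\rangle(x)=0$ for all $Q$. Choose a vector field $u$ with $\theta(u)=1$. Taking $Q=u$ shows that $v(x)\in\cD_x$, so we may take $v$ to be a section of $\cD$. Let $w$ be any local section of $\cD$. Taking $Q=wu$ and $Q=uw$ gives $\langle v,wu\rangle=\langle v,uw\rangle=0$ at $x$. The pairing of $v$ or $w$ with any vector field vanishes identically. Hence at $x$ we have
\[
\langle wv,u\rangle=-\langle v,wu\rangle=0,\qquad
\langle vw,u\rangle=-\langle w,vu\rangle=-\langle w,uv\rangle=\langle uw,v\rangle=0.
\]
Subtracting, we get $\theta([v,w])(x)=0$ for all $w$, so $v(x)=0$. Finally $Q=uu$ gives $2ca=0$.
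\end{proof}

\begin{prop}
\label{prop.Fano}
Let $X$ be a projective contact variety with $L$ ample, and let $p\neq2$. If $H^1(X,L)=H^2(X,L)=0$, then $X$ is an adjoint variety.
\end{prop}

\begin{proof}
By Lemma \ref{lem.Lift} and Grothendieck's existence theorem, $X$ is the special fiber of a smooth projective contact scheme $\cX$ over $W$, whose contact line bundle $\cL$ is ample. After replacing $W$ by a discrete valuation ring $O$ finite over it, the generic fiber is the adjoint variety of a split simple Lie algebra $\fg$, by \cite{OAI26}.

The Killing form of $\fg$ is a symmetric section $\kappa$ of $\cL\boxtimes\cL$ on the generic fiber. For $x$ in the minimal nilpotent orbit and $a\in\fg$, we have $\kappa(x,x)=\kappa(x,[a,x])=0$. Moreover $[x,[x,a]]$ is a constant multiple of $\kappa(x,a)x$, and the contact form is $[a,x]\mapsto\kappa(x,a)$. It follows that $\kappa$ vanishes to order two along the diagonal, with leading term $c\,\theta^2$ for a constant $c$. Rescale $\kappa$ so that it is regular on $\cX\times_O\cX$ and non-zero on $X\times X$. By flatness the description along the diagonal holds over $O$, with $c\in O$.

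We claim that $c$ is a unit. Otherwise $\kappa|_{X\times X}$ vanishes to order at least three along the diagonal. Two general points of an adjoint variety lie on a conic, namely a translate of the orbit of the base point under the $\mathrm{SL}_2$ of the highest root. By specialization, any two points of $X$ lie on a connected curve of $L$-degree at most two with rational components. There are two cases.
\begin{itemize}
\item Both points lie on the image of a map $f\colon\bP^1\to X$ with $\deg f^*L\leq2$. Then $(f\times f)^*\kappa$ has bidegree at most $(2,2)$ and vanishes to order at least three along the diagonal of $\bP^1\times\bP^1$. So it is zero.
\item They lie on the images of two maps $f_1,f_2\colon\bP^1\to X$ of degree one whose images meet. Then $(f_1\times f_2)^*\kappa$ has bidegree $(1,1)$ and a zero of multiplicity at least three. So it is zero.
\end{itemize}
Thus $\kappa|_{X\times X}=0$, a contradiction. This proves the claim, and Lemma \ref{lem.Diagonal} shows that contact vector fields generate $T_X$.

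The group scheme of contact automorphisms of $\cX$ preserves $\cL$, so it is affine of finite type over $O$. Let $G$ be the identity component of its special fiber. Then $\Lie G\cong H^0(X,L)$. As $H^1(X,L)=0$, the generic fiber of this group scheme has dimension $h^0(X,L)$. By semicontinuity $\dim G\geq\dim\Lie G$, so $G$ is smooth. Its orbit maps are smooth, and hence $X=G/P$ for a reduced parabolic subgroup $P$. The action is faithful, so $G$ is semisimple.

Choose a maximal torus in $P$ and order the roots so that the weights of $\Lie G/\Lie P$ are positive. These weights include the highest root of each simple factor of $G$. Let $\gamma$ be the weight of $L$ at the base point. Since $\omega$ is equivariant and non-degenerate, $\gamma-\alpha$ is a positive root for every other weight $\alpha$. So $G$ is simple, $\gamma$ is its highest root, and $\cD$ is spanned by the remaining root spaces. As $L$ is ample, $P$ is the parabolic subgroup attached to $\gamma$.
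\end{proof}

\subsection{The rationally connected quotient}

We first recall a classical characterization of projective space (cf.\ \cite[Chapter I]{Fuj90}).

\begin{lem}
\label{lem.Pn}
Let $F$ be a projective $k$-scheme of pure dimension $n$ without embedded points, and let $M$ be an ample line bundle with $M^n=1$ and $h^0(F,M)\geq n+1$. Then $(F,M)\cong(\bP^n,\cO(1))$.
\end{lem}

\begin{proof}
As $M^n=1$, the scheme $F$ is integral. We show by induction on $n$ that every subspace $E\subset H^0(F,M)$ of dimension $n+1$ has no base points. This is clear for $n=0$. Let $0\neq s\in E$, and let $F_1$ be its reduced zero set. Then $F_1$ is irreducible and $M^{n-1}\cdot F_1=1$. On the normalization of $F$ every member of $|M|$ is a prime divisor, so a section vanishing on $F_1$ is a multiple of $s$. Thus $E|_{F_1}$ has dimension $n$, and induction applies. The resulting map $F\to\bP^n$ is finite of degree one, hence an isomorphism.
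\end{proof}

\begin{prop}
\label{prop.Generic}
Let $X$ be as in Theorem \ref{thm.Classification}, with $\dim X=2n+1$ and $\rho(X)\geq2$. Let $\ell$ be as in \S\,\ref{s.Lines}. Then $L\cdot\ell=1$, and a dense open subset $X^\circ\subset X$ is a $\bP^n$-bundle $\pi\colon X^\circ\to Y^\circ$ such that the lines in the fibers have class $\ell$.
\end{prop}

\begin{proof}
Since $\rho(X)\geq2$, we have $L\cdot\ell=1$, and the lines cover $X$ by Corollary \ref{cor.Cover}. By \cite[IV.4.16]{Kol96} there are a dense open subset $X^\circ$ and a proper morphism $\pi\colon X^\circ\to Y^\circ$ whose fibers are the classes of points joined by chains of lines, and the chains can be taken of bounded length. By \eqref{eq.Ample}, $L$ is $\pi$-ample and $\dim Y^\circ>0$. After taking the Stein factorization and shrinking, we may assume that $\pi$ is flat and that $Y^\circ=\Spec R$ is smooth, with $R=H^0(X^\circ,\cO)$. At this stage the fibers of $\pi$ could be singular or non-reduced.

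By Lemmas \ref{lem.Vanishing} and \ref{lem.Lift}, $X^\circ$ has compatible contact liftings $(X_i,\cD_i,L_i)$ over $W_i$. Put $R_i=H^0(X_i,\cO)$ and $\widehat R=\varprojlim R_i$. As $H^1(X^\circ,\cO)=0$, the ring $\widehat R$ is flat over $W$ and $\widehat R/p^i=R_i$. It is therefore a regular noetherian domain of characteristic zero. The maps $X_i\to\Spec R_i$ are flat and proper, and $L_i$ is ample. Grothendieck's existence theorem gives a flat projective scheme $\cX\to\Spec\widehat R$ with an ample line bundle $\cL$ inducing them. The scheme $\cX$ is regular, because all its closed points lie on the regular Cartier divisor $X^\circ$. Moreover $H^0(\cX,\cO)=\widehat R$. So the geometric generic fiber $F$ of $\cX\to\Spec\widehat R$ is a smooth connected projective variety of characteristic zero. Let $d>0$ be its dimension.

We now construct a twisted vector field as in \cite[Proposition 2.11]{KPSW00}. Choose $g\in R\setminus R^p$. Since $X^\circ$ is normal, $g$ is not a $p$-th power in $k(X)$, so $dg\neq0$. Then $dg|_\cD\neq0$, as $\cD$ is nowhere involutive. Lift $g$ to $\widehat R$, and define $\xi_i\in H^0(X_i,\cD_i\otimes L_i^{-1})$ by
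\[
\omega(\xi_i,\cdot\,)=dg|_{\cD_i}.
\]
As $X^\circ$ is covered by lines, $H^0(X^\circ,L^{-1})=0$, and hence $H^0(X_i,L_i^{-1})=0$. So the derivation $\xi_i$ kills $R_i$. The $\xi_i$ are thus compatible maps $\Omega^1_{X_i/R_i}\to L_i^{-1}$, and they come from a non-zero map $\Omega^1_{\cX/\widehat R}\to\cL^{-1}$. Hence $H^0(F,T_F\otimes\cL^{-1})\neq0$. Wahl's theorem \cite{Wah83} now says that $(F,\cL)$ is $(\bP^d,\cO(1))$ or $(\bP^1,\cO(2))$.

The number $(K_{\cX/\widehat R}+(n+1)\cL)\cdot\cL^{d-1}$ is zero on the fibers of $\pi$, and hence on $F$. So $(F,\cL)\cong(\bP^n,\cO(1))$. By flatness and semicontinuity, each fiber of $\pi$ satisfies $L^n=1$ and $h^0(L)\geq n+1$. The fibers are Cohen--Macaulay, so Lemma \ref{lem.Pn} applies to them. A line in a fiber has $L$-degree one and is numerically proportional to $\ell$, so it has class $\ell$.
\end{proof}

\section{Proof of Theorem \ref{thm.Classification}}

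Let $X$, $\ell$ and $\pi\colon X^\circ\to Y^\circ$ be as in Proposition \ref{prop.Generic}. To extend $\pi$, we compactify the family of its fibers and show that the evaluation map is an isomorphism, as in \cite[Theorem 2.12]{KPSW00} and \cite[\S\,4]{Liu26}. To avoid families of cycles in characteristic $p$, we work with maps from $\bP^n$ (compare \cite{HN13}).

Let $H\subset\Hom(\bP^n,X)$ be the scheme of maps $g$ which push the class of a line forward to $\ell$. It is of finite type. Such a map is finite and satisfies $g^*L\cong\cO(1)$. As $(g^*L)^n=1$, it is birational onto its image, so it is the normalization of that image. Hence $\mathrm{PGL}_{n+1}$ acts on $H$ with trivial stabilizer schemes. The quotient $\cY$ is an algebraic space of finite type, and it carries a $\bP^n$-bundle with a map to $X$.

\begin{lem}
\label{lem.Proper}
$\cY$ is a projective scheme.
\end{lem}

\begin{proof}
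We check the valuative criterion of properness. After a finite extension, a $k((t))$-point of $\cY$ is given by a map $g\colon\bP^n_{k((t))}\to X$. Let $Z$ be the normalization of the closure of its image in $X\times\Spec k[[t]]$. The special fiber $Z_0$ has pure dimension $n$ and no embedded points. Since $V$ is proper, any two points of the image of $Z_0$ in $X$ lie on a line. So $L$ is ample on $Z_0$ by \eqref{eq.Ample}. By flatness and semicontinuity, $L^n\cdot Z_0=1$ and $h^0(Z_0,L)\geq n+1$. Lemma \ref{lem.Pn} gives $Z_0\cong\bP^n$, so $Z\cong\bP^n_{k[[t]]}$ and the point extends. The extension is unique, because any extension is the normalization of its image.

Thus $\cY$ is proper. Fix a very ample line bundle on $X$. The resultant of the pull-backs under $g$ of $n+1$ variable sections is the Chow form of $g(\bP^n)$. It defines an injective morphism from $\cY$ to a projective space. This morphism is finite, which proves the lemma.
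\end{proof}

Let $Y\subset\cY$ be the reduced closure of the image of $Y^\circ$. Let $P\to Y$ be the induced $\bP^n$-bundle, with evaluation map $e\colon P\to X$.

\begin{lem}
\label{lem.Iso}
The map $e$ is an isomorphism.
\end{lem}

\begin{proof}
The map $X^\circ=P\times_YY^\circ\to P$ is a section of $e$ over $X^\circ$ with dense image. So $e$ is an isomorphism over $X^\circ$, and its exceptional locus does not dominate $Y$. Suppose that this locus is non-empty. As $X$ is smooth, it has pure codimension one and its image has codimension at least two. So it contains the preimage $P_\Delta$ of a prime divisor $\Delta\subset Y$, and all fibers of $P_\Delta\to Z=e(P_\Delta)$ have positive dimension.

The lines in the fibers of $P_\Delta\to\Delta$ form an irreducible complete family. Choose an irreducible closed subset $V'\subset V$ which parametrizes exactly their images. Its locus is $Z$. Each point $z\in Z$ lies on the images of infinitely many fibers of $P_\Delta\to\Delta$. These images are distinct and $n$-dimensional, and they are covered by lines of $V'$ through $z$. Hence the fiber of $U'\to Z$ over $z$ has dimension at least $n$. This contradicts Proposition \ref{prop.Bound}.
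\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.Classification}]
If $\rho(X)=1$, then $L$ is ample and $p\geq3$. So $X$ is an adjoint variety by Lemma \ref{lem.Vanishing} and Proposition \ref{prop.Fano}.

If $\rho(X)\geq2$, then Proposition \ref{prop.Generic} and Lemma \ref{lem.Iso} give a $\bP^n$-bundle $\pi\colon X\to Y$ such that $L$ restricts to $\cO(1)$ on the fibers. Then $Y$ is smooth and projective of dimension $n+1$, and $X=\bP E$ with $E=\pi_*L$. Since $H^0(\bP^n,\Omega^1_{\bP^n}(1))=0$, the form $\theta$ factors through a surjection $\pi^*T_Y\to L$. The adjoint map $T_Y\to E$ is onto, because every proper subspace of $H^0(\bP^n,\cO(1))$ has a base point. Both bundles have rank $n+1$. So $E\cong T_Y$, and $\theta$ is the tautological form.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.Fsplit}]
A globally $F$-split variety lifts to $W_2$ \cite{Zda18}, so it suffices to show that $K_X$ is not nef. A splitting gives a non-zero section of $(1-p)K_X$. If $K_X$ were nef, this section would have no zeros. Then $L$ would have finite order dividing $(p-1)(n+1)$, which is prime to $p$. So $L$ would become trivial on a finite \'etale cover of $X$, and this cover again lifts to $W_2$. Its global $1$-forms are closed by \cite[Corollaire 2.4]{DI87}. But the pull-back of $\theta$ is a global $1$-form which is not closed, a contradiction.
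\end{proof}

\end{document}
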